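\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\advance\hoffset-15mm \advance\textwidth30mm

\newcommand{\p}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
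\newtheorem{oss}[teo]{Remark}
\newtheorem{nota}[teo]{Notations}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\title[Infinitely transitive models of quartics]{Cubic surfaces without points and infinitely transitive models of quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogomolov, Karzhemanov and Kuyumzhiyan conjectured that every unirational variety is stably birational to an infinitely transitive one, and asked in particular about quartic hypersurfaces. We prove the conjecture for a general quartic in $\p^n$, $n\geq 7$, and for every smooth quartic in $\p^n$, $n\geq 9$. The main step concerns a smooth cubic surface $S$ over any field of characteristic zero. We show that $S\times\p^2$ has a second birationally trivial $\p^2$-fibration over a cubic surface, such that no non-constant function comes from both bases. This holds even if $S$ has no rational points. The second fibration is produced by a flop in a deformation of the Hilbert square of $S$.
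\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to construct actions of the additive group on varieties stably birational to smooth quartic hypersurfaces. Let $X$ be a variety over an algebraically closed field $\kk$ of characteristic zero. We write $\SAut(X)$ for the subgroup of $\Aut(X)$ generated by all regular $\mathbb{G}_a$-actions.

\begin{df}[see \cite{AFKKZ}, \cite{BKK}]
The variety $X$ is \emph{infinitely transitive} if $\SAut(X)$ is transitive on $r$-tuples of distinct points for every $r$. It is \emph{stably b-infinitely transitive} if $X\times\p^m$ is birational to an infinitely transitive variety for some $m$.
\end{df}

Such varieties are unirational (cf. \cite[Proposition 5.1]{AFKKZ}). Bogomolov, Karzhemanov and Kuyumzhiyan proposed the converse as a way to recognize unirationality:

\begin{conj}[\cite{BKK}]\label{conj:main}
Every unirational variety is stably b-infinitely transitive.
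\end{conj}

They proved it for varieties with sufficiently many fibrations in conics or projective spaces. These include linear quotients, smooth cubics, intersections of three quadrics in $\p^6$, and quartics with a double line (see also the survey \cite{Ar}). They left the general quartic in $\p^n$ as an open question. A general quartic is unirational for $n\geq 7$ by Morin's theorem \cite{Mo}, and also for $n=6$ (see \cite{CM}); for stable irrationality of quartics we refer to \cite{BBPZ}. We answer the question in the whole of Morin's range:

\begin{teo}\label{teo:quartic}
Let $X\subset\p^n$ be a smooth quartic hypersurface. Assume that $n\geq 9$, or that $n\geq 7$ and $X$ is general. Then $X$ is stably b-infinitely transitive.
\end{teo}

We also treat intersections of a quartic with any number of quadrics (Proposition~\ref{prop:ci}). We do not settle Conjecture~\ref{conj:main} in general; the limits of the method are described in Remark~\ref{oss:limits}.

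The following example shows where the difficulty lies.

\begin{ex}\label{ex:plane}
Let $X\subset\p^n$, $n\geq 7$, be a smooth complex quartic and $\Pi\subset X$ a plane. Projection from $\Pi$ fibers the blowup $\widetilde X$ of $X$ along $\Pi$ in cubic surfaces. The group $H^4(\widetilde X,\ZZ)$ is generated by the three quadratic monomials in the hyperplane class and the exceptional divisor. Each of them has degree $3$ on a fiber. So the generic fiber $S$ has no rational point. To prove unirationality one may acquire a point by a finite base change, but this does not preserve the stable birational type.
\end{ex}

Without a point on $S$ we lose the third-point involutions. Moving involutions of this kind are also the tool behind the recent results on Gromov ellipticity of cubics and of quartic double spaces \cite{KZ}, \cite{DKZ}. In fact, a minimal cubic surface without points has no conic bundle model and has a finite group of birational automorphisms, by the theory of Segre and Manin \cite{Ma}.

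We show that this rigidity disappears after multiplication by $\p^2$ (Theorem~\ref{teo:cubic}). The variety of pairs $(x,\ell)$, where $x\in S$ and $\ell\subset\p^3$ is a line through $x$, is a $\p^2$-bundle over $S$. It differs from the Hilbert square $S^{[2]}$ by a flip. We deform the bundle, keeping $S$ fixed, so that the divisor of non-reduced subschemes disappears. In the total space of the deformation this divisor can be flopped. The flop does not change the special fiber, so the new generic fiber is again a $\p^2$-bundle up to a flip. On the other hand, the flop acts on the Picard group by a reflection, and therefore the two bundle structures are different.

\begin{oss}
Several ingredients are known. The flip is the one studied by Galkin--Shinder \cite{GS} and Voisin \cite{V1}. Deformations of $S^{[2]}$ which do not come from $S$ are familiar in Poisson and noncommutative geometry (see \cite{Fa}, \cite{Hi}, \cite{NS}, \cite{Ra}); they suggested our construction, although we do not use these results. That the flop of a vanishing ruled divisor is a reflection goes back to Burns--Rapoport \cite{BR} (see also \cite{Wi}, \cite{Sz}, \cite{Mar}). We construct the flop by Koll\'ar's involution argument \cite{K1}. The unirationality of $\Sym^3S$, which underlies our descent step, appears in \cite{V2}. What is new is the use of these ideas to obtain birational maps of $S\times\p^2$.
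\end{oss}

\begin{nota}
The following conventions are used throughout:
\begin{itemize}
\item all fields have characteristic zero, and $\kk$ and $\Omega$ are algebraically closed;
\item $\p(M)$ is the bundle of rank one quotients of a vector bundle $M$;
\item a \emph{pseudo-isomorphism} is a birational map which is an isomorphism between the complements of closed subsets of codimension at least two;
\item a \emph{cancellation} of a field $K\supset\kk$ is a presentation $K=K'(s)$, where $K'\supset\kk$ and $s$ is transcendental over $K'$.
\end{itemize}
\end{nota}

\section{Cancellations from cubic surfaces}

\subsection{The set-up}

In this section we prove the following two results.

\begin{teo}\label{teo:cubic}
Let $S$ be a smooth cubic surface over a field $F$. Then there are a smooth cubic surface $S'$ over $F$ and an identification of purely transcendental extensions
$$
F(S)(u,v)=F(S')(u',v')
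$$
over $F$, under which $F(S)\cap F(S')=F$.
\end{teo}

\begin{teo}\label{teo:criterion}
Let $X$ be a variety over $\kk$. Let $F_\alpha\supset\kk$ be subfields of $\kk(X)$ such that $\kk(X)$ is the function field of a smooth cubic surface over each $F_\alpha$. If $\bigcap_\alpha F_\alpha=\kk$, then $X$ is stably b-infinitely transitive.
\end{teo}

We will use the following models of $S\times\p^2$. Let $E\subset S$ be a smooth plane section and $L$ a line bundle of degree $3$ on $E$. Put
\begin{equation}\label{eq:ML}
M_L:=\ker\big(H^0(E,L)\otimes\hol_S\to L\big),\qquad \pi\colon Y_L:=\p(M_L)\to S.
\end{equation}
Since $L$ is globally generated and $E$ is a Cartier divisor, $M_L$ is a vector bundle of rank $3$. We denote by $\eta$ the class of $\hol_{Y_L}(1)$, and by $H$ both the hyperplane class of $S$ and its pullback.

\begin{df}\label{df:good}
A triple $(S,E,L)$ over a field $K$ is \emph{good} if there are, over $K$, a smooth cubic surface $S'$, a vector bundle $M'$ of rank $3$ on $S'$, and a pseudo-isomorphism $\psi\colon Y_L\dashrightarrow Y':=\p(M')$ with the following properties:
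\begin{enumerate}
\item\label{g1} the classes $H'$ and $\eta'$ on $Y'$, defined as above, satisfy
$$
\psi^*H'=12\eta+7H,\qquad \psi^*\eta'=-7\eta-4H;
$$
\item\label{g2} for every $B\in\Pic(S_{\bar K})$, the class $\psi_*\pi^*B$ has degree $4B\cdot H$ on the lines in the fibers of $\pi'\colon Y'\to S'$.
\end{enumerate}
\end{df}

In Sections~\ref{sec:flip}--\ref{sec:flop} the surface $S$ and the curve $E$ are defined over an algebraically closed field $\Omega$, and we show that the generic $L$ gives a good triple. In Section~\ref{sec:descent} we return to the field $F$. Theorem~\ref{teo:criterion} is deduced in Section~\ref{sec:model}.

\subsection{The Hilbert square}\label{sec:flip}

Take first $L=\hol_E(1)$ and write $Y_0$ for $Y_L$. The restriction maps
$$
H^0(\hol_S(1))\otimes\hol_S\to H^0(\hol_E(1))\otimes\hol_S,\qquad \hol_S(1)\to\hol_E(1)
$$
are surjective, and evaluation identifies their kernels. Hence $M_L\simeq T^\vee_{\p^3}(1)|_S$. Thus $Y_0$ is the variety of pairs $(x,\ell)$, where $x\in S$ and $\ell\subset\p^3$ is a line through $x$.

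Sending $(x,\ell)$ to the divisor $(\ell\cap S)-x$ on $\ell$ gives a birational map $Y_0\dashrightarrow S^{[2]}$ to the Hilbert scheme of subschemes of length two.

\begin{lem}[cf. \cite{GS}, \cite{V1}]\label{lem:flip}
There are $27$ disjoint copies of $\p^1$ in $Y_0$ with normal bundle $\hol(-1)^{\oplus3}$, and $27$ disjoint copies of $\p^2$ in $S^{[2]}$ with normal bundle $\hol(-1)^{\oplus2}$, such that the above map identifies the blowups of $Y_0$ and $S^{[2]}$ along them.
\end{lem}

\begin{proof}
Both varieties map to the Grassmannian of lines in $\p^3$. After a local trivialization of the tautological bundle, restricting the equation of $S$ to a line gives a map from the Grassmannian to the space $\mathbb{A}^4$ of binary cubic forms $g$. It is \'etale at the $27$ preimages of $0$. Locally, $Y_0$ and $S^{[2]}$ are the pullbacks of
$$
\{(g,[a]): a\mid g\}\qquad\text{and}\qquad\{(g,[b]): b\mid g\},
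$$
where $a$ is a linear form and $b$ is a quadratic form. These are the total spaces of $\hol_{\p^1}(-1)^{\oplus3}$ and $\hol_{\p^2}(-1)^{\oplus2}$. In both cases the blowup of the zero section is $\{(g,[a],[b]): g\in\Omega\cdot ab\}$.
\end{proof}

We identify $\Pic(Y_0)$ with $\Pic(S^{[2]})$. Recall that $\Sym^2S$ has transversal $A_1$-singularities along the diagonal, and that $S^{[2]}\to\Sym^2S$ is the blowup of the reduced singular locus. Let $D$ be the exceptional divisor and $\tau\simeq\p^1$ a fiber of $D\to S$. Then
\begin{equation}\label{eq:classes}
D\cdot\tau=-2,\qquad D=4\eta+2H,\qquad \pi^*B\cdot\tau=B\cdot H\quad(B\in\Pic(S)).
\end{equation}
The first equality is standard. For the second, let $f$ be the equation of $S$ and write
$$
f(\alpha x+\beta v)=\beta(f_1\alpha^2+f_2\alpha\beta+f_3\beta^2)
$$
on the line spanned by $x\in S$ and $v$. The divisor $D$ is given by $f_2^2-4f_1f_3$. This expression has degree $2$ in $x$ and degree $4$ in $v$, and it depends only on $v$ modulo $x$. For the third equality, take $\tau$ over a general point $y\in S$. It is the pencil of tangent lines at $y$, and $\pi$ maps it birationally onto the tangent plane section at $y$.

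\subsection{Making the exceptional divisor disappear}

\begin{lem}\label{lem:vanishing}
If $L^{-1}\otimes\hol_E(1)$ is not torsion, then no positive multiple of $2\eta+H$ is effective on $Y_L$.
\end{lem}

\begin{proof}
Suppose that $G$ is a non-zero section of $\Sym^{2k}M_L\otimes\hol_S(k)$, $k>0$. Embed $E$ into $\p^2$ by $L$, and consider
$$
\Delta\subset E\times E\subset S\times\p^2,
$$
where $\Delta$ is the diagonal. By \eqref{eq:ML}, local sections of $M_L$ are linear forms on $\p^2$, with coefficients in $\hol_S$, which vanish on $\Delta$. So $G$ is a section of $\hol_{S\times\p^2}(k,2k)$ vanishing to order at least $2k$ along $\Delta$.

The surface $E\times E$ is the transversal intersection of a divisor $\{z=0\}$ of class $(1,0)$ and a divisor $\{c=0\}$ of class $(0,3)$. Its conormal bundle is therefore $\hol(-1,0)\oplus\hol(0,-3)$. Choose a monomial $z^jc^i$ which occurs in the leading form of $G$ along $E\times E$. Its coefficient is a non-zero section of
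$$
N:=\hol(k-j,\,2k-3i)|_{E\times E}\otimes\hol\big(-(2k-i-j)\Delta\big).
$$

Choose the origin $o\in E$ so that $L\simeq\hol_E(3o)$. Let $h\in E$ be the sum of the points of a divisor in $|\hol_E(1)|$. By assumption $h$ is not torsion. The curves
$$
\gamma_a\colon E\to E\times E,\qquad p\mapsto(a-2p,\,p)\qquad(a\in E)
$$
cover $E\times E$, so $\gamma_a^*N$ has a non-zero section for general $a$. The pullbacks under $\gamma_a$ of $\hol(1,0)$, $\hol(0,1)$ and $\Delta$ have degrees $12$, $3$ and $9$. Their sums in the group $E$ are $6a-2h$, $0$ and $3a$. Hence
$$
\deg\gamma_a^*N=12(k-j)+3(2k-3i)-9(2k-i-j)=-3j.
$$
It follows that $j=0$ and that $\gamma_a^*N$ is trivial. So for general $a$ we have
$$
0=k(6a-2h)-(2k-i)\,3a=3ia-2kh
$$
in $E$. This forces $i=0$ and $2kh=0$, a contradiction.
\end{proof}

\subsection{The flop}\label{sec:flop}

Put $R:=\Omega[[t]]$. By a \emph{deformation} of a projective variety $A$ over $\Omega$ we mean a flat projective $R$-scheme $\cA$ with special fiber $A$. If $H^1(\hol_A)=H^2(\hol_A)=0$, then $\Pic(\cA)\to\Pic(A)$ is bijective by Grothendieck's existence theorem. This applies to all varieties below, and we use the same letter for a class on $A$ and its extension.

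We first check that the maps of Section~\ref{sec:flip} deform. The next lemma is well known.

\begin{lem}\label{lem:contr}
Let $g\colon A\to B$ be a morphism of normal projective varieties with $Rg_*\hol_A=\hol_B$ and $H^1(\hol_A)=H^2(\hol_A)=0$. For every deformation $\cA$ of $A$, the morphism $g$ extends to a morphism $\cA\to\cB$ to a deformation of $B$. If $g$ is an isomorphism over an open set $B^\circ\subset B$, then so is the extension over a neighborhood of $B^\circ$.
\end{lem}

\begin{proof}
Let $N$ be a sufficiently ample line bundle on $B$, and let $\mathcal N$ extend $g^*N$. For $m>0$ the bundle $g^*N^m$ has no higher cohomology. So $H^0(\cA,\mathcal N^m)$ is a free $R$-module with reduction $H^0(B,N^m)$, and we take $\cB:=\Proj\bigoplus_m H^0(\cA,\mathcal N^m)$. Over the points of $B^\circ$ the extension is \'etale, by the fiberwise criterion, and each fiber is a single rational point. The last assertion now follows from properness.
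\end{proof}

\begin{lem}\label{lem:flipdef}
For every deformation $\cY$ of $Y_0$ there are a deformation $\cH$ of $S^{[2]}$ and a pseudo-isomorphism $\cY\dashrightarrow\cH$ over $R$ inducing the identification $\Pic(Y_0)=\Pic(S^{[2]})$. Conversely, for every $\cH$ there is such a $\cY$.
\end{lem}

\begin{proof}
Let $Z$ be the common blowup from Lemma~\ref{lem:flip} and $Q$ its exceptional divisor. The normal bundles of the $27$ curves have vanishing $H^1$, so the curves extend to disjoint closed subschemes of $\cY$, smooth over $R$. Blowing them up, we get a deformation $\cZ$ of $Z$ with exceptional divisor $\mathcal Q$. Lemma~\ref{lem:contr} gives a birational morphism $\cZ\to\cH$ to a deformation of $S^{[2]}$.

The Jacobian of this morphism over $R$ is a section of $\hol(e\mathcal Q)$ for some $e>0$, as one sees on the special fiber, where it is non-zero. Since $h^0(Z,eQ)=1$, its divisor is $e\mathcal Q$. Thus $\cZ\to\cH$ contracts $\mathcal Q$ and is an open immersion elsewhere. This proves the first assertion. The converse is proved in the same way, starting from the $27$ planes.
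\end{proof}

\begin{prop}\label{prop:flop}
Let $\cH$ be a deformation of $S^{[2]}$ such that no positive multiple of $D$ is effective on the generic fiber. Then there are another deformation $\cH'$ of $S^{[2]}$ and a pseudo-isomorphism $\cH\dashrightarrow\cH'$ over $R$ which acts on $\Pic(S^{[2]})$ by the reflection
$$
\rho(N)=N+(N\cdot\tau)D.
$$
\end{prop}

\begin{proof}
The variety $\Sym^2S$ has rational singularities, so Lemma~\ref{lem:contr} gives a birational morphism $c\colon\cH\to\cW$ to a deformation of $\Sym^2S$. The scheme $\cW$ is normal because its special fiber is. A $c$-exceptional prime divisor would be flat over $R$, with special fiber supported on $D$. Its class would be a positive multiple of $D$, which is excluded. Hence $c$ is small.

The class $-D$ is $c$-ample. So for $m\gg0$ the morphism $c$ is the blowup of the reflexive fractional ideal $I:=c_*\hol(-mD)$, that is, $\cH=\Proj\bigoplus_jI^j$. Define $c'\colon\cH'\to\cW$ to be the blowup of the dual fractional ideal $I^{-1}$. The scheme $\cH'$ is flat and projective over $R$. Both $c$ and $c'$ are isomorphisms near the closed points of $\cW$ which are not on the diagonal.

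Let $A$ be the completed local ring of $\cW$ at a closed point of the diagonal. We have
$$
A/tA\simeq\Omega[[y_1,\dots,y_4,w]]/(w^2-y_1y_2).
$$
By flatness, Weierstrass preparation and completing the square,
$$
A\simeq A_0[w]/(w^2-g),\qquad g\in A_0:=R[[y_1,\dots,y_4]].
$$
This is a normal domain with an $R$-linear involution $\iota\colon w\mapsto-w$. For any Weil divisor $C$ on $\Spec A$, the sum $C+\iota C$ is pulled back from the factorial ring $A_0$. Thus $\iota$ acts on $\Cl(A)$ as $-1$, and in particular $\iota(IA)\simeq I^{-1}A$. Blowing up commutes with flat base change, so we obtain an isomorphism
$$
\theta\colon\cH'\times_\cW\Spec A\ \xrightarrow{\ \sim\ }\ \cH\times_\cW\Spec A
$$
of $R$-schemes lying over $\iota$.

This has two consequences. First, $c'$ is small. Second, the special fiber of $c'$ becomes the blowup of the reduced singular locus after completion at any closed point, since $\iota$ preserves the singular locus of $\Spec A/tA$. By faithful flatness and the universal property of the blowup, the special fiber of $\cH'$ is $S^{[2]}$ as a scheme over $\Sym^2S$. Hence $\cH'$ is a deformation of $S^{[2]}$, pseudo-isomorphic to $\cH$.

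Finally, let $N'\in\Pic(\cH')$ be the transform of $N\in\Pic(\cH)$. These classes agree on $S^{[2]}\setminus D$, so $N'=N+jD$ for some $j\in\ZZ$. Since $\iota$ acts on $\Cl(A)$ as $-1$, we have $\theta^*N=-N'$. Restricting to the closed fiber gives $N'\cdot\tau=-N\cdot\tau$. As $D\cdot\tau=-2$, we get $j=N\cdot\tau$.
\end{proof}

Now identify $R$ with the completed local ring of the curve $\Pic^3(E)$ at the point $\hol_E(1)$. Let $\mathcal L$ be the Poincar\'e bundle on $E_R$, and $L$ its generic fiber.

\begin{prop}\label{prop:generic}
The triple $(S,E,L)$ over $\Omega((t))$ is good.
\end{prop}

\begin{proof}
Applying \eqref{eq:ML} to $\mathcal L$, we obtain a deformation $\cY$ of $Y_0$ with generic fiber $Y_L$. The bundle $L^{-1}\otimes\hol_E(1)$ is not torsion. By \eqref{eq:classes} and Lemma~\ref{lem:vanishing}, applied over an algebraic closure of $\Omega((t))$, no positive multiple of $D$ is effective on $Y_L$. Lemma~\ref{lem:flipdef} and Proposition~\ref{prop:flop} therefore give pseudo-isomorphisms
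$$
\cY\dashrightarrow\cH\dashrightarrow\cH'\dashrightarrow\cY',
$$
where $\cY'$ is again a deformation of $Y_0$. The composition acts on $\Pic(Y_0)$ by $\rho$.

By Lemma~\ref{lem:contr}, the projection $Y_0\to S$ extends to $\pi'\colon\cY'\to\cS'$. Here $\cS'$ is a deformation of $S$, hence a smooth cubic surface over $R$ in its anticanonical embedding. The morphism $\pi'$ is smooth, and its closed fibers are planes on which $\eta$ has degree one. So $\cY'=\p(\pi'_*\hol(\eta))$.

Pass to the generic fibers. By \eqref{eq:classes} we have $H\cdot\tau=3$ and $\eta\cdot\tau=-2$, whence
$$
\rho(H)=H+3D=12\eta+7H,\qquad \rho(\eta)=\eta-2D=-7\eta-4H.
$$
Since $\rho=\rho^{-1}$, this is property \eqref{g1}. For $B\in\Pic(S)$ we have
$$
\rho(\pi^*B)=\pi^*B+(B\cdot H)(4\eta+2H),
$$
which gives property \eqref{g2}.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:cubic}}\label{sec:descent}

\begin{lem}\label{lem:descent}
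A triple over $K$ which becomes good over some extension of $K$ is good over $K$.
\end{lem}

\begin{proof}
Over the extension, choose $a$ such that $\eta'+aH'$ is ample. Since $\psi$ is a pseudo-isomorphism, $Y'$ and $S'$ are the $\Proj$'s of the section rings of $\psi^*(\eta'+aH')$ and $\psi^*H'$ on $Y_L$. By property \eqref{g1}, these two line bundles are defined over $K$. Section rings commute with extension of scalars, and their finite generation descends. So $Y'$, $S'$, $\psi$, $\pi'$, $H'$ and $\eta'$ are defined over $K$, and so is $M'=\pi'_*\hol(\eta')$. All the required properties can be checked after extension of scalars.
\end{proof}

\begin{lem}\label{lem:exists}
Every smooth cubic surface $S$ over $F$ belongs to a good triple over $F$.
\end{lem}

\begin{proof}
A general line meets $S$ in $\Spec A$, where $A$ is an \'etale cubic $F$-algebra. Over each field factor of $A$ the surface $S$ has a point, so it is unirational over that factor (Segre; see \cite{K2}). Hence the Weil restriction $T$ of $S_A$ to $F$ is unirational over $F$, and $T(F)$ is Zariski dense.

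Geometrically $T\simeq S^3$, and the natural map $T\to\Sym^3S$ is defined over $F$. On a dense open subset of $T$ the three points span a plane which cuts out a smooth curve $E$. Let $L$ be the line bundle on $E$ given by their sum. We get a family of triples over this open subset.

We claim that the generic triple is good. Let $\bar K$ be an algebraic closure of $F(T)$. Let $\Omega\subset\bar K$ be the algebraic closure of the field generated over $F$ by the coordinates of the plane. Then $E$ is defined over $\Omega$. The transcendence degree of $\bar K$ over $\Omega$ is $3$, so the three points are independent generic points of $E$. Thus $L$ is obtained by extension of scalars from the generic line bundle over $\Omega(\Pic^3(E))$. The latter field embeds in the field $\Omega((t))$ of Proposition~\ref{prop:generic}. Applying Lemma~\ref{lem:descent} twice, we see that the triple is good over $\Omega(\Pic^3(E))$, hence over $\bar K$, and hence over $F(T)$.

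Over a smaller open subset of $T$, the data $S'$ and $M'$ spread out, and $\psi$ becomes a fiberwise pseudo-isomorphism satisfying \eqref{g1}. It suffices to check \eqref{g2} for the $27$ lines on $S_{\bar F}$. Each of them gives a line bundle on the total space of the family of the $Y'$, whose degree along the fibers of $\pi'$ is constant. So \eqref{g2} also holds in every fiber, and we may take any $F$-point of this open subset.
\end{proof}

Let $(S,E,L)$ be a good triple over $F$. Both $Y_L$ and $Y'$ are projectivizations of vector bundles, so $\psi$ gives $F(S)(u,v)=F(S')(u',v')$. Suppose that a non-constant function lies in both $F(S)$ and $F(S')$. Let $B$ and $B'$ be its polar divisors on $S$ and $S'$. Then $\psi_*\pi^*B=\pi'^*B'$, because $\psi$ is a pseudo-isomorphism. On a line in a fiber of $\pi'$, the right side has degree $0$, whereas the left side has degree $4B\cdot H>0$. This contradiction proves Theorem~\ref{teo:cubic}. \qed

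\subsection{Construction of an infinitely transitive model}\label{sec:model}

We need the main result of \cite{BKK} in the following form. We include a short proof. It uses their idea of adjoining a variable for each polarization pulled back from the base of a cancellation.

\begin{prop}[cf. {\cite[Theorems 2.1 and 2.2]{BKK}}]\label{prop:model}
Let $K\neq\kk$ be a finitely generated extension of $\kk$ with cancellations $K=K_i(s_i)$, $1\leq i\leq r$, such that $\bigcap_iK_i=\kk$. Then the purely transcendental extension $K(y_0,\dots,y_{r+1})$ has an infinitely transitive quasiaffine model.
\end{prop}

\begin{proof}
Choose a smooth projective model $V$ of $K$ with morphisms $p_i\colon V\to V_i$ to projective models of the $K_i$. For $1\leq i\leq r$ let $D_i$ be the pullback of a hyperplane section of $V_i$. Let $D_0=D_{r+1}$ be an effective very ample divisor such that there are non-zero $g_j\in H^0(V,D_0-D_j)\subset K$ for $1\leq j\leq r+1$. The ring
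$$
C:=\bigoplus_{a\in\ZZ_{\geq0}^{r+2}}H^0\Big(V,\sum_j a_jD_j\Big)\,y^a\ \subset\ K[y_0,\dots,y_{r+1}]
$$
is finitely generated, because all $D_j$ are base point free. Its field of fractions is $K(y_0,\dots,y_{r+1})$.

The derivations $g_jy_0\,\partial/\partial y_j$, $j\geq1$, and $y_{r+1}\,\partial/\partial y_0$ preserve $C$ and are locally nilpotent. Their common kernel in the field of fractions is $K$.

Fix $1\leq i\leq r$. On the generic fiber $\p^1_{K_i}$ of $p_i$, with coordinate $s_i$, write $D_j+\operatorname{div}(h_j)=d_j[\infty]$, where $h_j\in K^\times$. We take $h_i=1$, and $d_i=0$. Put $w_j:=h_jy_j$. Let $\Sigma\subset C$ be the set of non-zero homogeneous elements which involve only the variable $y_i$. Inverting $\Sigma$ allows arbitrary poles along the divisors which do not dominate $V_i$. Therefore $\Sigma^{-1}C$ is spanned over $K_i[y_i^{\pm1}]$ by the monomials
$$
s_i^b\prod_{j\neq i}w_j^{a_j},\qquad a_j\geq0,\quad 0\leq b\leq\sum_{j\neq i}a_jd_j.
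$$
The derivation $\partial/\partial s_i$, with $K_i$ and all $w_j$ held constant, preserves this ring, is locally nilpotent on it, and kills $\Sigma$. Its product with a suitable element of $\Sigma$ is a locally nilpotent derivation of $C$. An element of $K$ killed by this derivation lies in $K_i$.

Thus every rational invariant of $\SAut(\Spec C)$ lies in $\bigcap_iK_i=\kk$. By \cite[Proposition 5.1 and Theorem 2.2]{AFKKZ}, if $\SAut$ of an affine variety of dimension at least two has only constant rational invariants, then it has an open orbit and is infinitely transitive on it. This orbit is the required model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:criterion}]
Each $F_\alpha$ is algebraically closed in $\kk(X)$. By considering transcendence degrees we may assume that there are finitely many of them. Let $K:=\kk(X)(u,v)$. For each $\alpha$, Theorem~\ref{teo:cubic} gives
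$$
K=K'_\alpha(u_\alpha,v_\alpha),\qquad K'_\alpha\cap\kk(X)=F_\alpha.
$$
The subfields $\kk(X)(u)$, $\kk(X)(v)$, $K'_\alpha(u_\alpha)$ and $K'_\alpha(v_\alpha)$ define cancellations of $K$. Their intersection is $\bigcap_\alpha F_\alpha=\kk$, so Proposition~\ref{prop:model} applies.
\end{proof}

\section{Examples}

We now apply Theorem~\ref{teo:criterion}. The cubic fibrations will come from linear subspaces, which are supplied by the following classical fact (see \cite[Th\'eor\`eme 2.1]{DM}). A subscheme of $\p^N$ defined by equations of degrees $d_1,\dots,d_s$ contains a $\p^r$ whenever
\begin{equation}\label{eq:DM}
(r+1)(N-r)\geq\sum_{i}\binom{d_i+r}{r}\qquad\text{and}\qquad N\geq 2r+s.
\end{equation}

\subsection{Quartic hypersurfaces}

Let $X\subset\p^n$, $n\geq7$, be a smooth quartic, and $\Pi\subset X$ a plane. The blowup of $X$ along $\Pi$ is a smooth divisor of relative degree $3$ in a $\p^3$-bundle over $\p^{n-3}$. So the generic fiber of the projection from $\Pi$ is a smooth cubic surface over a subfield $F_\Pi\subset\kk(X)$.

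Let us say that planes $\Pi_1,\dots,\Pi_m\subset\p^n$ are \emph{spanning} if there is a hyperplane which contains none of them and is spanned by its intersections with them. This is an open condition on the planes.

\begin{lem}\label{lem:span}
If $\Pi_1,\dots,\Pi_m\subset X$ are spanning, then $\bigcap_iF_{\Pi_i}=\kk$.
\end{lem}

\begin{proof}
Let $\lambda$ be a linear form which does not vanish on $\Pi_i$. The line $\Pi_i\cap\{\lambda=0\}$ is spanned by the vectors $\lambda(a)b-\lambda(b)a$, where $a$ and $b$ run over a basis of the vector space underlying $\Pi_i$. These vectors depend linearly on $\lambda$. By assumption, some $n\times n$ minor of the matrix formed by all of them is a non-zero form of degree $n$ in $\lambda$.

The dual variety of $X$ is an irreducible hypersurface of degree $4\cdot3^{n-1}>n$, so this minor does not vanish on it. Hence for general $x\in X$ the embedded tangent space $T_x$ is spanned by the lines $\Pi_i\cap T_x$. The plane $\langle x,\Pi_i\cap T_x\rangle$ is tangent to the fiber of the projection from $\Pi_i$. So a function lying in all $F_{\Pi_i}$ has zero differential at $x$, and is constant.
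\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:quartic}]
By Theorem~\ref{teo:criterion} and Lemma~\ref{lem:span}, it is enough to find spanning planes on $X$.

Let $n\geq9$. The lines on $X$ through a point $p$ are parametrized by a subscheme of $\p^{n-2}$ defined by equations of degrees $2$, $3$ and $4$. It contains a line by \eqref{eq:DM}, since $2(n-3)\geq3+4+5$. So every $p\in X$ lies on a plane in $X$, and a general hyperplane through $p$ does not contain this plane. It follows that, for a general hyperplane $P$, a general point of $X\cap P$ lies on a plane in $X$ which is not contained in $P$. Finitely many such points span $P$, and the corresponding planes are spanning.

Let $n=7$ or $8$. Four general planes $\Pi_1,\dots,\Pi_4\subset\p^n$ are pairwise disjoint. They are also spanning, because four general lines span $\p^{n-1}$. We show that a general quartic contains a deformation of this quadruple.

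The smooth irreducible variety $\mathcal I$ of pairs (plane, quartic containing it) surjects onto $|\hol_{\p^n}(4)|$ by \eqref{eq:DM}. So this map is smooth at a general point. Suppose that $\Pi=\{z_1=\dots=z_{n-2}=0\}$ and that the quartic is $\sum z_jc_j=0$. Then smoothness at this pair means that the map
$$
H^0(\hol_\Pi(1))^{\oplus(n-2)}\to H^0(\hol_\Pi(4)),\qquad (l_j)\mapsto\sum_jl_jc_j|_\Pi,
$$
is surjective. Hence it holds for general cubics $c_j|_\Pi$.

Take $\Pi=\Pi_1$ and consider sums of products $z_jm_2m_3m_4$, where $m_i$ is a linear form vanishing on $\Pi_i$. These quartics contain all four planes. Since the planes are disjoint, the restrictions $m_i|_{\Pi_1}$ are arbitrary, and therefore so are the cubics $c_j|_{\Pi_1}$. The same holds for the other three planes. Thus, for a general quartic $X_0$ containing the four planes, $\mathcal I\to|\hol_{\p^n}(4)|$ is smooth at each $(\Pi_i,X_0)$. Its fourth fiber power is then smooth, hence open, near $(\Pi_1,\dots,\Pi_4,X_0)$. So a general quartic contains four spanning planes.
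\end{proof}

\subsection{Complete intersections}

The case of complete intersections of large dimension is also raised in \cite{BKK}. We obtain the following.

\begin{prop}\label{prop:ci}
For every $a\geq0$ there is $n(a)$ such that every smooth complete intersection $X\subset\p^n$, $n\geq n(a)$, of a quartic and $a$ quadrics is stably b-infinitely transitive.
\end{prop}

\begin{proof}
Let $\Lambda\subset X$ be a linear space of dimension $r\geq a+2$. The blowup of $X$ along $\Lambda$ is smooth. It is cut out in a $\p^{r+1}$-bundle over $\p^{n-r-1}$ by equations of relative degrees $1,\dots,1,3$. So the projection from $\Lambda$ is dominant on $X$, and its generic fiber is a smooth cubic of dimension $r-a$ over a subfield $F_\Lambda\subset\kk(X)$. For general $x\in X$, the space $\Lambda$ is transversal to $T_x$, and the tangent space to the fiber is $\langle x,\Lambda\cap T_x\rangle$.

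Suppose that $\varphi$ lies in $F_\Lambda$ for all $\Lambda$ of dimension $a+2$. By Theorem~\ref{teo:criterion} it suffices to show that $\varphi$ is constant. First, $\varphi\in F_\Lambda$ for larger $\Lambda$ as well. Indeed, $\Lambda\cap T_x$ is spanned by its intersections with general subspaces of $\Lambda$ of dimension $a+2$. So $d\varphi$ vanishes along the general fiber of the projection from $\Lambda$, which is irreducible.

Thus $\varphi=g_\Lambda|_X$ for a unique rational function $g_\Lambda$ on $\p^n$ which factors through the projection from $\Lambda$. By uniqueness, $g_\Lambda=g_{\Lambda'}$ whenever $\Lambda\subset\Lambda'$.

Fix $\Lambda_0\subset X$ of dimension $a+2$, and let $p\in X$. The conditions $\langle\Lambda_0,q\rangle\subset X$ and $\langle p,q\rangle\subset X$ on a point $q$ are given by equations of degree at most $4$, whose number is bounded in terms of $a$. By \eqref{eq:DM}, for large $n$ they hold on a linear space $\Lambda_1$ of dimension $a+2$. Then
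$$
g_{\Lambda_0}=g_{\langle\Lambda_0,\Lambda_1\rangle}=g_{\Lambda_1}=g_{\langle p,\Lambda_1\rangle}.
$$
So $g_{\Lambda_0}$ factors through the projection from every point of $X$. Since $X$ spans $\p^n$, it is constant.
\end{proof}

\begin{ex}
A general hypersurface of bidegree $(3,3)$ in $\p^3\times\p^3$ is a Fano fivefold of index one. Both projections are flat fibrations in cubic surfaces. The polar divisor of a function coming from both bases would be a multiple of each of the two hyperplane classes, hence zero. So this fivefold is stably b-infinitely transitive.
\end{ex}

\begin{oss}\label{oss:limits}
A general quartic in $\p^n$ with $n\leq6$ contains no plane, and our argument does not apply to it. For $n=4,5$ a positive answer would imply unirationality, which is not known. For hypersurfaces of degree at least five, projection from a linear subspace gives fibers of degree at least four, and we have no analogue of Theorem~\ref{teo:cubic} for them. Nor do we know any rationally connected variety which is not stably b-infinitely transitive.
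\end{oss}

\end{document}
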